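\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\R}{\mathbb R}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Ee}{\mathbb E}
\newcommand{\I}{\mathbf 1}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of two-sided heat kernel estimates]
{A short proof of two-sided heat kernel estimates for Schr\"odinger
operators with unbounded potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V\ge0$ be a locally bounded potential on $\R^d$ which, outside the unit
ball, is comparable to a radial, nondecreasing and doubling function tending to
infinity. Chen and Wang obtained qualitatively sharp bounds, global in space and
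time, for the heat kernel of $-\frac12\Delta+V$. We give a short and elementary
proof of their theorem in full. It uses the maximal inequality for
one-dimensional Brownian motion, the independence of the Brownian bridge from the
endpoint, and the spectral theorem. Dirichlet heat kernels and exit distributions
of balls, on which the earlier proofs rest, are not needed.
\end{abstract}

\maketitle

\section{Introduction and main result}

By a classical theorem of Aronson \cite{A}, the heat kernel of a uniformly
elliptic operator in divergence form lies between two Gaussian kernels; see
\cite{Da} for the surrounding theory. The lower bound fails once we add a
potential that grows at infinity. For such potentials, Davies and Simon \cite{DS}
described the kernel at large times when the semigroup is intrinsically
ultracontractive, and Sikora \cite{S} found on-diagonal estimates. Matching upper
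and lower bounds for all times and all pairs of points are more recent. They are
due to Chen and Wang \cite{CW} and, in a different form, to Baraniewicz and
Kaleta \cite{BK}.

Both proofs depend on fine information about Brownian motion in a ball. The one
in \cite{CW} uses the joint law of the exit time and the exit position, and
two-sided bounds for the normal derivative of the Dirichlet heat kernel. The one
in \cite{BK} is shorter, and is the simplest that we know of. Its upper bound
uses Wendel's Bessel function formula \cite{W} for the Laplace transform of the
exit time. Its lower bound uses the estimate of Ma{\l}ecki and Serafin \cite{MS}
for the Dirichlet heat kernel of a ball, with the exact Gaussian factor. This
raises a question:

\emph{Can the global two-sided estimates be obtained from textbook properties of
Brownian motion, without studying the killed process?}

We show that they can, and that the complete argument takes under three pages.

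\medskip

Let $d\ge1$, let $V:\R^d\to[0,\infty)$ be Borel measurable and locally bounded,
and consider the nonnegative self-adjoint operator
$\mathcal L^V=-\frac12\Delta+V$ on $L^2(\R^d)$. We take for granted only the
basic properties of the semigroup $T_t^V=e^{-t\mathcal L^V}$, for which see
\cite[Chapter 3]{CZ} and \cite[Theorem B.7.1]{Sim}. Namely, it has a jointly
continuous and symmetric kernel $p(t,x,y)\ge0$, which satisfies the
Chapman--Kolmogorov equation and the Feynman--Kac formula
\begin{equation}\label{FK}
T_t^Vf(x)=\int_{\R^d}p(t,x,y)f(y)\,dy
=\Ee_x\left[f(B_t)\exp\left(-\int_0^tV(B_s)\,ds\right)\right],
\quad f\in C_b(\R^d).
\end{equation}
Here $\{B_t\}_{t\ge0}$ is a standard Brownian motion, which starts from $x$ under
$\Pp_x$. In particular,
\begin{equation}\label{pq}
p(t,x,y)\le q(t,x,y):=(2\pi t)^{-d/2}\exp\left(-\frac{|x-y|^2}{2t}\right).
\end{equation}

We work under the following condition.

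\medskip
\noindent{\bf Assumption (H)}: {\it There are a nondecreasing function
$g:[0,\infty)\to[1,\infty)$ and constants $c_0,C_1,C_2>0$ such that
$g(2s)\le c_0g(s)$ for all $s\ge0$, and}
\[
C_1g(|x|)\le V(x)\le C_2g(|x|),\quad |x|>1.
\]

Write $a\wedge b=\min\{a,b\}$ and $a\vee b=\max\{a,b\}$, and put
\[
t_0(s):=\frac{1+s}{\sqrt{g(s)}},\qquad
\psi(t,x):=\exp\left(-(1+|x|)\sqrt{g(|x|)}-\frac{(1+|x|)^2}{t}\right).
\]
As in \cite{CW}, two-sided estimates allow constants in the exponent. Precisely,
if $A$ is $t^{-d/2}$ or $1$, and $e^{-F}$ is the product of all the exponential
factors, then $p\asymp Ae^{-F}$ means that
\[
c_1Ae^{-c_2F}\le p\le c_3Ae^{-c_4F}
\]
with positive constants $c_1,\dots,c_4$ independent of $t$, $x$ and $y$.

\begin{theorem}[Chen and Wang {\cite[Theorem 1.1]{CW}}]\label{thm}
Suppose that {\bf Assumption (H)} holds. Fix $C_0>0$, and let $x,y\in\R^d$.
\begin{itemize}
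\item[(i)] If $0<t\le C_0t_0(|x|\wedge|y|)$, then
\[
p(t,x,y)\asymp t^{-d/2}\exp\left(-\frac{|x-y|^2}{t}-tg(|x|\wedge|y|)
-|x-y|\sqrt{g(|x|\vee|y|)}\right).
\]
\item[(ii)] If $t\ge C_0t_0(|x|\wedge|y|)$, then
\[
p(t,x,y)\asymp e^{-t}\psi(t,x)\psi(t,y).
\]
\end{itemize}
\end{theorem}

Some remarks on the proof and its sources follow. Numbered results of \cite{BK}
and \cite{CW} are quoted from the arXiv versions, and none of them is used in
our arguments.

\begin{itemize}
\item[(i)] We prove one estimate that covers both regimes: for all $t>0$ and
$|x|\le|y|$,
\begin{equation}\label{one}
p(t,x,y)\asymp t^{-d/2}\exp\left(-\frac{|x-y|^2}{t}-t
-g(|y|)\big(t\wedge t_0(|y|)\big)\right).
\end{equation}
Theorem \ref{thm} follows by comparing exponents. For doubling profiles,
\eqref{one} is essentially a reformulation of \cite[Theorems 2.1 and 2.2]{BK},
where the time threshold is already attached to the point farther from the
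origin. That paper also treats more general potentials and keeps track of
explicit constants, which we do not attempt.

\item[(ii)] The proof is short for three reasons. First, upper bounds can be
combined by taking geometric means, so the three terms in the exponent of
\eqref{one} may be obtained one at a time. The first is given by \eqref{pq}, and
the other two involve only one coordinate of the Brownian motion. Second, a lower
bound with the Gaussian factor is needed only for $t\le2t_0(|y|)$. At such times
a typical Brownian bridge stays in a ball of radius comparable to $1+|y|$, so it
does not have to be confined there. This gives Lemma \ref{bridge}, which takes
the place of \cite[Lemma 5.1]{BK} and removes the dependence on \cite{MS}. Third,
the remaining time is spent between two visits to the unit ball. For that part a
bound on an integral of the kernel suffices, and the spectral theorem supplies it
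at once.

\item[(iii)] The individual devices are not new. Estimating a Feynman--Kac
expectation according to how far the path travels goes back at least to Carmona
\cite{C} and Carmona and Simon \cite{CS}, and the use of the bridge is standard
\cite{Sim79}. Lemma \ref{mass} is a form of \cite[Corollary 2.7]{CW}, and its
proof is a one-dimensional version of the proofs of
\cite[Lemmas 2.5 and 2.6]{CW}. The idea of passing through a fixed ball at large
times appears in \cite[Lemmas 4.2 and 4.4]{CW}.

\item[(iv)] The hypothesis in \cite{CW} also requires $g(s)\to\infty$ as
$s\to\infty$. We omit this because we never use it. Moreover, part (ii) is
derived there from \cite[Proposition 4.5]{CW}, which assumes that $t_0$ is
comparable to a monotone function. As in \cite{BK}, no such condition enters
here.
\end{itemize}

\begin{example}
Let $V(x)=|x|^\alpha$ with $\alpha>0$, and take $g(s)=(1+s)^\alpha$. Then
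\eqref{one} says that, for $t>0$ and $|x|\le|y|$,
\[
p(t,x,y)\asymp t^{-d/2}\exp\left(-\frac{|x-y|^2}{t}-t
-\min\left\{t(1+|y|)^\alpha,\,(1+|y|)^{1+\alpha/2}\right\}\right).
\]
Neither the formula nor its proof distinguishes the intrinsically
ultracontractive case $\alpha>2$ from the case $\alpha\le2$.
\end{example}

Section \ref{sec2} contains three preliminary lemmas. We prove \eqref{one} in
Section \ref{sec3}, and deduce Theorem \ref{thm} in Section \ref{sec4}.

\section{Preliminaries}\label{sec2}

All constants below are positive and depend only on $d$, $V$, $g$ and the
constants in {\bf Assumption (H)}. In Section \ref{sec4} they may also depend on
$C_0$. The numbering of $c_1,c_2,\dots$ starts afresh in each proof. The open
ball of radius $a$ about the origin is denoted by $B(0,a)$.

Given $y\in\R^d$, we always write
\[
R:=1+|y|,\qquad G:=g(|y|),\qquad \tau:=t_0(|y|)=R/\sqrt G.
\]
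Thus $\tau\le R$, and $\tau$ is the time $t$ at which the cost $Gt$ of staying
near $y$ equals the cost $R^2/t$ of travelling a distance $R$:
\begin{equation}\label{balance}
G\tau=R^2/\tau=R\sqrt G.
\end{equation}
We will also use the fact that for each $a\ge1$ there is a constant $c(a)$ with
\begin{equation}\label{doubling}
g(a(1+s))\le c(a)g(s),\quad s\ge0.
\end{equation}
Indeed, if $2^n\ge2a$, then the left side is at most
$g(2^n(1\vee s))\le c_0^n\,g(1\vee s)\le c_0^n\,g(1)g(s)$.

The first lemma is all that we need for the upper bound.

\begin{lemma}\label{mass}
There are constants $C_3,C_4$ such that for all $t>0$ and $y\in\R^d$,
\[
T_t^V1(y)\le C_3\exp\big(-C_4(t+G(t\wedge\tau))\big).
\]
\end{lemma}

\begin{proof}
Choose a unit vector $v$ with $y=|y|v$, and set $W_s:=(B_s-y)\cdot v$. Under
$\Pp_y$ this is a one-dimensional Brownian motion starting from $0$, and
\[
|B_s|\ge|y|+W_s.
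\]

The event that $W_s>1$ for all $s\in[1/2,1]$ has a probability $\delta>0$ which
does not depend on $y$. On this event $\int_0^1V(B_s)\,ds\ge C_1/2$. Hence
\[
\sup_{y\in\R^d}T_1^V1(y)\le1-\delta+\delta e^{-C_1/2}=:e^{-c_1}<1,
\]
and the semigroup property gives
\begin{equation}\label{mass1}
T_t^V1(y)\le e^{-c_1\lfloor t\rfloor}\le e^{c_1}e^{-c_1t}.
\end{equation}

Next, put $u:=t\wedge\tau$ and suppose that $|y|\ge2$. If $W_s>-|y|/2$ for all
$s\le u$, then for these $s$ we have $|B_s|>|y|/2\ge1$, and so
$V(B_s)\ge C_1g(|y|/2)\ge C_1G/c_0$. To the complementary event we apply the
maximal inequality $\Pp_y(\min_{s\le u}W_s\le-a)\le e^{-a^2/(2u)}$, $a>0$; see
\cite[Chapter II, Proposition 1.8]{RY}. By \eqref{FK}, we get
\[
T_t^V1(y)\le e^{-C_1Gu/c_0}+e^{-|y|^2/(8u)}.
\]
According to \eqref{balance}, $|y|^2/u\ge R^2/(4\tau)=G\tau/4\ge Gu/4$. Therefore
\begin{equation}\label{mass2}
T_t^V1(y)\le c_2e^{-c_3Gu}.
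\end{equation}
If $|y|<2$, then $Gu\le R\sqrt G\le3\sqrt{g(2)}$ and $T_t^V1(y)\le1$, so
\eqref{mass2} remains true after enlarging $c_2$. The lemma follows by taking the
geometric mean of \eqref{mass1} and \eqref{mass2}.
\end{proof}

The other two lemmas serve the lower bound.

\begin{lemma}\label{bridge}
There is a constant $C_5$ such that for all $y\in\R^d$, $0<t\le2\tau$ and
$z,w\in B(0,R)$,
\[
p(t,z,w)\ge\tfrac12\,e^{-C_5Gt}\,q(t,z,w).
\]
\end{lemma}

\begin{proof}
Under $\Pp_z$, define the Brownian bridge $\beta$ by
\[
B_s=\Big(1-\frac st\Big)z+\frac st\,B_t+\beta_s,\quad 0\le s\le t.
\]
Then $\beta$ and $B_t$ are jointly Gaussian and uncorrelated, hence independent.
By scaling, the law of the finite random variable
$t^{-1/2}\max_{s\le t}|\beta_s|$ depends only on $d$. So there is $K=K(d)$ such
that the event $E:=\{\max_{s\le t}|\beta_s|\le K\sqrt t\}$ has probability at
least $1/2$.

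Suppose that $E$ occurs and that $B_t\in B(0,R)$. Since
$\sqrt t\le\sqrt{2R}\le2R$, we then have $|B_s|\le(1+2K)R$ for all $s\le t$. As
$V$ is locally bounded and $g\ge1$, the bound $V\le c_1g(|\cdot|)$ holds on all
of $\R^d$. Thus \eqref{doubling} gives $V(B_s)\le C_5G$ for all $s\le t$.
Consequently, for every continuous $f\ge0$ supported in $B(0,R)$,
\[
\int_{\R^d}p(t,z,w)f(w)\,dw\ge e^{-C_5Gt}\,\Ee_z\big[f(B_t)\I_E\big]
\ge\tfrac12\,e^{-C_5Gt}\int_{\R^d}q(t,z,w)f(w)\,dw,
\]
where the first step is \eqref{FK} and the second uses independence. Both kernels
are continuous in $w$, so the pointwise inequality follows.
\end{proof}

\begin{lemma}\label{spectral}
Let $D:=B(0,1)$. There are constants $C_6,C_7$ such that for all $t>0$,
\[
\int_D\int_Dp(t,z,w)\,dz\,dw\ge C_6e^{-C_7t}.
\]
\end{lemma}

\begin{proof}
By the spectral theorem, the left side equals
$\langle\I_D,T_t^V\I_D\rangle_{L^2}=\int_{[0,\infty)}e^{-\lambda t}\,\mu(d\lambda)$,
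where the measure $\mu$ does not depend on $t$ and has total mass $|D|>0$. Choose
$C_7$ so large that $C_6:=\mu([0,C_7])>0$.
\end{proof}

\section{Two-sided estimates for all $t>0$}\label{sec3}

Since $p$ is symmetric, we assume from now on that $|x|\le|y|$. Set
\[
\Phi:=\frac{|x-y|^2}{t}+t+G(t\wedge\tau).
\]

\begin{lemma}\label{upper}
There are constants $C_8,C_9$ such that $p(t,x,y)\le C_8t^{-d/2}e^{-C_9\Phi}$ for
all $t>0$ and $|x|\le|y|$.
\end{lemma}

\begin{proof}
By \eqref{pq}, the symmetry of $p$ and Lemma \ref{mass},
\begin{align*}
p(t,x,y)&=\int_{\R^d}p(t/2,x,z)\,p(t/2,z,y)\,dz\le(\pi t)^{-d/2}\,T_{t/2}^V1(y)\\
&\le C_3(\pi t)^{-d/2}\exp\left(-\frac{C_4}{2}\big(t+G(t\wedge\tau)\big)\right).
\end{align*}
The geometric mean of this bound and \eqref{pq} is the assertion.
\end{proof}

\begin{lemma}\label{lower}
There are constants $C_{10},C_{11}$ such that
$p(t,x,y)\ge C_{10}t^{-d/2}e^{-C_{11}\Phi}$ for all $t>0$ and $|x|\le|y|$.
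\end{lemma}

\begin{proof}
Note that $B(0,R)$ contains $x$, $y$ and $D$.

{\bf Case 1:} $t\le2\tau$. Then $Gt\le2G(t\wedge\tau)$, and Lemma \ref{bridge}
gives the assertion.

{\bf Case 2:} $t>2\tau$. Every $z\in D$ is within distance $R$ of both $x$ and
$y$. So, by Lemma \ref{bridge} at time $\tau$ and \eqref{balance},
\[
p(\tau,x,z)\wedge p(\tau,z,y)
\ge\tfrac12(2\pi\tau)^{-d/2}e^{-(C_5+1/2)G\tau},\quad z\in D.
\]
The Chapman--Kolmogorov equation and Lemma \ref{spectral} now yield
\begin{align*}
p(t,x,y)&\ge\int_D\int_Dp(\tau,x,z)\,p(t-2\tau,z,w)\,p(\tau,w,y)\,dz\,dw\\
&\ge c_1\tau^{-d}\exp\big(-(2C_5+1)G\tau-C_7t\big).
\end{align*}
This suffices, because $\tau=t\wedge\tau$ and
$\tau^{-d}\ge t^{-d}\ge t^{-d/2}e^{-dt/2}$.
\end{proof}

Lemmas \ref{upper} and \ref{lower} together establish \eqref{one}, which we
record as follows.

\begin{proposition}\label{prop}
For all $t>0$ and $|x|\le|y|$, we have $p(t,x,y)\asymp t^{-d/2}e^{-\Phi}$.
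\end{proposition}

\section{Proof of Theorem \ref{thm}}\label{sec4}

\begin{proof}[Proof of Theorem $\ref{thm}$]
In view of Proposition \ref{prop}, it remains to compare $\Phi$ with the
exponents in the theorem. Let $|x|\le|y|$, and put
\[
r:=|x-y|\le2R,\qquad M:=G(t\wedge\tau)=\min\{Gt,R\sqrt G\},
\]
so that $\Phi=r^2/t+t+M$. We need two elementary facts. First, if $0\le a\le2R$,
then $a\sqrt G$ is bounded both by $a^2/t+Gt$ and by $2R\sqrt G$. Hence
\begin{equation}\label{amgm}
a\sqrt G\le a^2/t+2M,\quad 0\le a\le2R.
\end{equation}
Second, if $r<R/2$, then $1+|x|\ge R-r>R/2$. Using \eqref{doubling} and
$g(|x|)\le G$, we find that
\begin{equation}\label{near}
G\le c_1g(|x|)\quad\text{and}\quad t_0(|x|)\ge\tau/2\qquad\text{whenever }r<R/2.
\end{equation}

(i) Let $t\le C_0t_0(|x|)$. We must show that $\Phi$ is comparable to
\[
\Phi_1:=r^2/t+tg(|x|)+r\sqrt G.
\]
We have $tg(|x|)\le Gt$, and also
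$tg(|x|)\le C_0(1+|x|)\sqrt{g(|x|)}\le C_0R\sqrt G$. Thus
$tg(|x|)\le(1\vee C_0)M$. Together with \eqref{amgm} for $a=r$, this gives
$\Phi_1\le c_2\Phi$.

Conversely, if $r\ge R/2$, then $M\le R\sqrt G\le2r\sqrt G$. If $r<R/2$, then
$M\le Gt\le c_1tg(|x|)$ by \eqref{near}. Since also $t\le tg(|x|)$, we obtain
$\Phi\le c_3\Phi_1$, and (i) is proved.

\medskip
(ii) Let $t\ge C_0t_0(|x|)$, and set
\[
\Phi_2:=t+R\sqrt G+R^2/t.
\]
As $\psi(t,y)\le\psi(t,x)\le1$, we have
$e^{-2\Phi_2}\le e^{-t}\psi(t,x)\psi(t,y)\le e^{-\Phi_2}$. So it is enough to
show that $p(t,x,y)\asymp e^{-\Phi_2}$.

From $r\le2R$ and $M\le R\sqrt G$ we get $\Phi\le4\Phi_2$. Conversely, if
$r\ge R/2$, then $R^2/t\le4r^2/t$. If $r<R/2$, then $t\ge C_0\tau/2$ by
\eqref{near}, whence $R^2/t\le(2/C_0)G\tau$ and $M\ge(1\wedge(C_0/2))G\tau$. In
both cases $R^2/t\le c_4\Phi$. By \eqref{amgm} for $a=R$, it follows that
$\Phi_2\le c_5\Phi$. Therefore $p(t,x,y)\asymp t^{-d/2}e^{-\Phi_2}$.

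Finally, both $t$ and $1/t$ are at most $\Phi_2$. Hence, for every
$\varepsilon>0$ there is a constant $c_\varepsilon$ with
\[
t^{d/2}\vee t^{-d/2}\le\Phi_2^{d/2}\le c_\varepsilon e^{\varepsilon\Phi_2}.
\]
Taking $\varepsilon=C_9/(2c_5)$, we absorb the factor $t^{-d/2}$ into the
exponential in both bounds. This proves (ii).
\end{proof}

\end{document}
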